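\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathbb V}
\newcommand{\W}{\mathbb W}
\newcommand{\G}{\mathbb G}
\newcommand{\Cg}{\mathcal C_g}
\newcommand{\Mp}{\mathfrak M^b_+(\Omega)}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Elliptic equations with a vertical asymptote]{Elliptic equations with a vertical asymptote and measure data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega\subset\R^N$ be a smooth bounded domain and let $g$ be a nondecreasing function which blows up at $1$. We consider
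\[
-\Delta u+g(u)=\mu\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,
\]
where $\mu$ is a nonnegative finite measure. For every such $g$ we characterize, by a capacity, the measures all of whose multiples are admissible data. If $g$ has growth index $\gamma<b_N/(2-b_N)$, where $b_N$ is Bourgain's constant for harmonic measure, we turn this characterization into an explicit condition of Beurling--Carleson type. This covers $g(t)=-\ln(1-t)$ and $g(t)=(1-t)^{-\gamma}-1$. In the plane the range is $\gamma<1$, and it is optimal.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Omega\subset\R^N$ ($N\ge2$) is a bounded domain with smooth boundary and $\Mp$ is the set of nonnegative finite Borel measures on $\Omega$. We fix a continuous nondecreasing function $g$ on $[0,1)$ with $g(0)=0$ and $g(t)\to\infty$ as $t\uparrow1$. The model cases are
\begin{equation}\label{models}
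g(t)=(1-t)^{-\gamma}-1\quad(\gamma>0)\qquad\text{and}\qquad g(t)=-\ln(1-t),
\end{equation}
the second being the singular term of the Flory--Huggins nonlinearity. We ask for which $\mu\in\Mp$ the problem
\begin{equation}\label{P}
\left\{\begin{aligned}-\Delta u+g(u)&=\mu&&\text{in }\Omega,\\ u&=0&&\text{on }\partial\Omega\end{aligned}\right.
\end{equation}
has a solution. Such measures are called \emph{good}.

Integrable data are good by a theorem of H. Brezis and W. Strauss \cite{BS}. For nonlinearities which are finite on the whole line, measure data have been studied at length. P. Baras and M. Pierre \cite{BP} showed that $\mu$ is good for $g(u)=u^q$, $q>1$, exactly when it vanishes on the null sets of the Bessel capacity $C_{2,q'}$. The exponential was treated in \cite{Va,BLOP}, and a general theory was built by H. Brezis, M. Marcus and A. C. Ponce \cite{BMP}.

Problem \eqref{P} with a vertical asymptote was investigated by L. Dupaigne, A. C. Ponce and A. Porretta \cite{DPP}. They showed that good measures do not charge polar sets, and that this necessary condition is never sufficient. For the power in \eqref{models}, they proved that $\mu$ is good if it is absolutely continuous with respect to the Hausdorff measure of dimension
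\[
s_\gamma=N-2+\frac2{1+\gamma},
\]
and that this dimension cannot be lowered. The same number bounds the dimension of rupture sets, see \cite{DP} and the related work \cite{JL}. These results leave open the problem of finding the counterpart of the Baras--Pierre theorem. As far as we know, no necessary and sufficient condition of this kind has been obtained, even in the cases \eqref{models}.

One feature of \eqref{P} determines the form that such a theorem can take. A measure with bounded potential becomes good after multiplication by a small constant, while its large multiples need not be good. Thus goodness of a single measure cannot be decided by null sets, and the property to be characterized is that \emph{all multiples} of $\mu$ are good. For $u^q$ the two properties coincide. We characterize the second one for every $g$, and we compute the exceptional sets for a class of nonlinearities determined by the dimension of harmonic measure.

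\smallskip
\noindent{\bf Notations and terminology.}
We put $g=0$ on $(-\infty,0)$ and $g=\infty$ on $[1,\infty)$. The Green operator of $\Omega$ is $\G$, the open ball of center $x$ and radius $r$ is $B_r(x)$, and $B_r=B_r(0)$. Sobolev functions are taken quasicontinuous, and ``q.e.'' means outside a polar set.

\begin{definition}
A solution of \eqref{P} is a measurable function $u\ge0$ such that $g(u)\in L^1(\Omega)$ and $u=\G[\mu-g(u)]$ a.e. In particular $u<1$ a.e.
\end{definition}

For a compact set $K\subset\Omega$, let $\mathcal A(K)$ be the class of nonnegative $v\in H^1(\Omega)\cap L^\infty(\Omega)$ such that $\Delta v$ is a finite measure, $v=0$ q.e. on $K$, and $v\ge1$ on $\partial\Omega$ in the sense of traces. Define
\[
\Cg(K)=\inf_{v\in\mathcal A(K)}\Big\{(\Delta v)^+(\Omega)+\int_\Omega g(1-v)\,dx\Big\}\in[0,\infty].
\]
For $r>0$, the \emph{capacitary volume} of $K$ at scale $r$ is
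\[
\V_r(K)=\inf\Big\{\int_{\R^N}\big(r^2|\nabla\varphi|^2+\varphi^2\big)dx:\ \varphi\in H^1(\R^N),\ \varphi\ge1\text{ q.e. on }K\Big\}.
\]
It is subadditive in $K$, nondecreasing in $K$ and in $r$, and at most $C(N)$ times the volume of the $r$-neighborhood of $K$. We set
\[
\varrho(t)=\Big(\int_t^1\frac{ds}{1+g(s)}\Big)^{1/2},\qquad I_g(K)=\int_0^1\V_{\varrho(t)}(K)\,dg(t).
\]
Let $h(s)=1+g(1-s)$. We say that $g$ \emph{has index} $\gamma>0$ if, for some constant $C_0$,
\begin{equation}\label{index}
h(\tau s)\le C_0\,\tau^{-\gamma}h(s)\qquad\forall\,\tau,s\in(0,1].
\end{equation}
The power in \eqref{models} has index $\gamma$, and the logarithm has every positive index.

Finally, \emph{Bourgain's constant} $b_N$ is the largest number such that the harmonic measure of every domain in $\R^N$ is carried by a Borel set of Hausdorff dimension at most $N-b_N$, see \cite{BG}. Clearly $b_N\le1$. J. Bourgain \cite{Bo} proved that $b_N>0$, and P. Jones and T. Wolff \cite{JW} proved that $b_2=1$. We write
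\[
\gamma_N=\frac{b_N}{2-b_N},\qquad\text{so that}\quad \gamma<\gamma_N\iff s_\gamma>N-b_N .
\]
Thus $\gamma_2=1$. According to the recent preprint \cite{BJ}, $b_N>1-e^{-2}$ for all $N$ and $b_3>0.917$, which gives $\gamma_N>3/4$ and $\gamma_3>0.84$. Only these numerical values depend on \cite{BJ}.

Our first theorem needs no growth assumption.

\begin{theorem}\label{T1}
For $\mu\in\Mp$ the following statements are equivalent.
\begin{itemize}
\item[(a)] $t\mu$ is good for every $t>0$.
\item[(b)] Every measure in $\Mp$ which is absolutely continuous with respect to $\mu$ is good.
\item[(c)] $\mu(K)=0$ for every compact $K\subset\Omega$ with $\Cg(K)<\infty$.
\end{itemize}
\end{theorem}

The main result identifies the sets in (c).

\begin{theorem}\label{T2}
Let $K\subset\Omega$ be compact. For every $g$, if $I_g(K)<\infty$ then $\Cg(K)<\infty$. If $g$ has index $\gamma<\gamma_N$, then
\[
\Cg(K)<\infty\iff I_g(K)<\infty .
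\]
In this case all multiples of $\mu\in\Mp$ are good if and only if $\mu$ vanishes on every compact $K\subset\Omega$ with $I_g(K)<\infty$.
\end{theorem}

For the two nonlinearities in \eqref{models}, the condition $I_g(K)<\infty$ reads, respectively,
\begin{equation}\label{BC}
\int_0^1\frac{\V_r(K)}{r^{N-s_\gamma}}\frac{dr}r<\infty\qquad\text{and}\qquad\int_0^1\V_r(K)\frac{dr}r<\infty .
\end{equation}
With the volume of the $r$-neighborhood in place of $\V_r(K)$, the second one is Carleson's condition $\int_\Omega\ln(1/\dist(x,K))\,dx<\infty$, see \cite{Ca}. Sets of this type also occur in the boundary problems of \cite{IN}.

As a consequence we get a pointwise test, in terms of the truncated Wolff potential
\[
\W_r[\mu](x)=\int_0^r\frac{\mu(B_s(x))}{s^{N-2}}\frac{ds}s ,
\]
and the exact form of the Hausdorff condition of \cite{DPP}.

\begin{corollary}\label{C1}
Assume that $g$ has index $\gamma<\gamma_N$.
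\begin{itemize}
\item[(i)] All multiples of $\mu\in\Mp$ are good if
\[
\int_0^1\frac{\varrho(t)^2}{\W_{\varrho(t)}[\mu](x)}\,dg(t)=\infty\qquad\text{for $\mu$-a.e. }x.
\]
\item[(ii)] Let $\Psi>0$ be such that, on $(0,1]$, $r^{-N}\Psi(r)$ is nonincreasing and $r^{-s}\Psi(r)$ is nondecreasing for some $s>N-2$. Every $\mu\in\Mp$ with $\mu\ll\mathcal H^\Psi$ is good if and only if
\[
\int_0^1\frac{\varrho(t)^N}{\Psi(\varrho(t))}\,dg(t)=\infty .
\]
\end{itemize}
\end{corollary}

For example, take the power with $\gamma<\gamma_N$ and $\Psi(r)=r^{s_\gamma}|\ln r|^a$ near $0$. The condition in (ii) is $a\le1$, whereas the result recalled above covers $a\le0$. For the logarithm and $\Psi(r)=r^N|\ln r|^a$ with $a\ge0$, it is again $a\le1$.

A restriction on $\gamma$ is needed in Theorem \ref{T2}. In every dimension the equivalence fails for some $g$ of index $1$ (Proposition \ref{fail}), so the range is optimal in the plane. We do not know whether $\gamma_N$ is optimal when $N\ge3$. For powers with $\gamma\ge\gamma_N$, Theorem \ref{T1} still applies, but the explicit necessary and sufficient conditions that we obtain for $\Cg(K)<\infty$ do not match (Proposition \ref{allgamma}).

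The hard part of Theorem \ref{T2} is the necessity of $I_g(K)<\infty$. An energy estimate controls each scale separately, and it only shows that the integrand in the first condition of \eqref{BC} belongs to $L^{1+\gamma}(dr/r)$. To reach $L^1$ we show that, at most points of its Riesz measure, a nonnegative subharmonic function cannot decay faster than the dimension of harmonic measure allows. We control the size of the function, and not that of the measure, since harmonic measure may have full packing dimension \cite{GM}. The use of sums with an exponent less than one goes back to \cite{Bo}, and the selection of scales is in the spirit of Pliss' lemma \cite{Pl}. Limits of rescaled subharmonic functions are also used in \cite{BJ}.

Section 2 contains the estimates on subharmonic functions. In Section 3 we estimate $\Cg$ from both sides. Section 4 returns to problem \eqref{P} and discusses larger exponents.

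\section{Estimates on subharmonic functions}

We use classical potential theory as presented in \cite{AG,AH}. In particular, a function in $H^1_0(\Omega)$ belongs to $H^1_0(D)$, for $D\subset\Omega$ open, if and only if it vanishes q.e. outside $D$. We also recall from \cite{BB,Po} that if $v\in H^1(\Omega)$ and $\Delta v$ is a finite measure, then $\Delta v$ does not charge polar sets and
\begin{equation}\label{ibp}
\int_\Omega\nabla v\cdot\nabla\psi\,dx=-\int_\Omega\psi\,d\Delta v\qquad\forall\,\psi\in H^1_0(\Omega)\cap L^\infty(\Omega).
\end{equation}
This applies locally to bounded subharmonic functions.

In this section $K$ is a closed set, $z\ge0$ is a bounded subharmonic function, and
\[
\omega=\Delta z,\qquad M(x,r)=\sup_{B_r(x)}z,\qquad c(x,r)=r^{-2}\,\V_r\big(K\cap\overline B_r(x)\big).
\]
The letter $C$ denotes constants depending only on $N$, unless otherwise stated. The functions $M$ and $c$ are semicontinuous in $x$. By Poincar\'e's inequality and a cut-off, $c(x,r)$ is comparable to the capacity of $K\cap\overline B_r(x)$ relative to $B_{2r}(x)$. Moreover
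\begin{equation}\label{cprop}
c(x,r)\le Cr^{N-2},\qquad c(y,r')\le(r/r')^2c(x,r)\ \text{ if }B_{r'}(y)\subset B_r(x).
\end{equation}

\begin{lemma}\label{basic}
Let $z$ be defined in $B_{2r}(x)$.
\begin{itemize}
\item[(i)] We have $\omega(K\cap\overline B_r(x))\le CM(x,2r)c(x,r)$. In particular $\omega(\overline B_r(x))\le CM(x,2r)r^{N-2}$.
\item[(ii)] If $z=0$ q.e. on $K\cap B_{2r}(x)$, then $M(x,r)c(x,r)\le C\omega(B_{2r}(x))$.
\item[(iii)] There is an integer $j_0=j_0(N)\ge1$ with the following property. If $M(x,2^{-j_0}r)\le2^{-j_0}M(x,r)$, then $M(x,r)r^{N-2}\le C\omega(B_{2r}(x))$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $z=z^*-p$, where $z^*$ is the least harmonic majorant of $z$ in $B_{2r}(x)$ and $p$ is the Green potential of $\omega$ in this ball. Then $p\le z^*\le M(x,2r)$, and Harnack's inequality gives $z^*\ge M(x,r)/C_*$ on $\overline B_r(x)$, with $C_*=C_*(N)$.

A measure on a compact set whose potential is at most $m$ has mass at most $m$ times the capacity of the set. This gives (i); the second bound is the case $K=\R^N$. In (ii) we have $p\ge M(x,r)/C_*$ q.e. on $K\cap\overline B_r(x)$, and we integrate this against the equilibrium measure of that set. For (iii), choose $j_0$ with $2^{j_0}\ge2C_*$ and average $z^*=z+p$ over $B_{2^{-j_0}r}(x)$. We get
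\[
M(x,r)/C_*\le z^*(x)\le M(x,2^{-j_0}r)+Cr^{2-N}\omega(B_{2r}(x)),
\]
and the first term on the right can be absorbed.
\end{proof}

Harmonic measure enters only through the next lemma.

\begin{lemma}\label{null}
Let $\alpha>2-b_N$, let $z$ be defined in $B_1$, and let $E\subset\overline B_{1/2}$ be compact. If $M(x,r)\le Ar^\alpha$ for some $A$ and all $x\in E$, $0<r\le1/2$, then $\omega(E)=0$.
\end{lemma}

\begin{proof}
By Lemma \ref{basic}(i), $\omega(B_r(x))\le CA2^\alpha r^{N-2+\alpha}$ for $x\in E$ and $r\le1/4$. Hence $\omega|_E$ vanishes on sets of dimension at most $N-b_N$. Let $D$ be the component of $B_1\setminus E$ containing $B_1\setminus\overline B_{1/2}$, and fix $y_0$ in this annulus. The harmonic measure $\mathrm{hm}$ of $D$ with pole $y_0$ is carried by a Borel set $F$ of dimension at most $N-b_N$. It therefore suffices to prove that $\omega(E')=0$ for every compact $E'\subset E\setminus F$.

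Take $f\in C_c^\infty(B_1)$ with $0\le f\le1$ and $f=1$ on $E'$. Let $P$ be harmonic in $B_1\setminus E$ with $P-f\in H^1_0(B_1\setminus E)$. Then $0\le P\le1$, $P=1$ q.e. on $E'$, and $P(y_0)=\int f\,d\,\mathrm{hm}$. Fix $\chi\in C^\infty_c(B_1)$ with $\chi\ge0$ and $\chi=1$ on $B_{3/4}$. Since $z=0$ on $E$, we have $\chi z\in H^1_0(B_1\setminus E)$, so that $\int\nabla P\cdot\nabla(\chi z)\,dx=0$. By \eqref{ibp},
\[
\omega(E')\le\int\chi P\,d\omega=\int(z\nabla P-P\nabla z)\cdot\nabla\chi\,dx\le C'P(y_0).
\]
The last step follows from Harnack's inequality and interior gradient estimates near $\supp\nabla\chi$, and $C'$ does not depend on $f$. Letting $f$ decrease to the characteristic function of $E'$, we obtain $\omega(E')\le C'\mathrm{hm}(E')=0$.
\end{proof}

\begin{lemma}\label{compact}
Let $\alpha>2-b_N$ and $\delta>0$. There is an integer $n=n(N,\alpha,\delta)\ge j_0$ such that, whenever $0\le z\le1$ in $B_1$,
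\[
\omega\big(\{x\in\overline B_{1/2}:\ M(x,2^{-j})\le2\cdot2^{-j\alpha}\text{ for }1\le j\le n\}\big)\le\delta .
\]
\end{lemma}

\begin{proof}
Otherwise, for each $n\ge j_0$ there is a function $z_n$ for which the corresponding compact set $E_n$ satisfies $\Delta z_n(E_n)>\delta$. Along a subsequence, $z_n$ converges in $L^1(B_1)$ to a subharmonic function $z$, $\Delta z_n\to\Delta z$ vaguely, and $E_n\to E$ in the Hausdorff distance. For $x\in E$ and $j\ge1$ we have $z\le2\cdot2^{-j\alpha}$ a.e., hence everywhere, in $B_{2^{-j}}(x)$. Lemma \ref{null} gives $\Delta z(E)=0$. However, every compact neighborhood of $E$ in $B_1$ contains $E_n$ for large $n$, and so has $\Delta z$-measure at least $\delta$. This is a contradiction.
\end{proof}

In Lemma \ref{compact}, fast decay is assumed at every intermediate scale. We now assume it only at the last scale, and we make the bound proportional to the capacity.

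\begin{proposition}\label{distr}
Let $\alpha>2-b_N$ and $\eps>0$. There is $L_0=L_0(N,\alpha,\eps)$ with the following property. If $0\le z\le1$ in $B_1$ and $\omega$ is carried by $K$, then for every integer $L\ge L_0$
\[
\omega\big(\{x\in B_{1/4}:\ M(x,2^{-L})\le2^{-L\alpha}\}\big)\le\eps\,c(0,1).
\]
\end{proposition}

\begin{proof}
Put $\kappa=c(0,1)$. By Lemma \ref{basic}(i) and \eqref{cprop},
\begin{equation}\label{mass}
\omega(B_{1/2})\le C\kappa .
\end{equation}
Fix $\alpha_1\in(2-b_N,\alpha)$ and note that $\alpha_1>1$. Let $\delta\in(0,1)$, and let $n$ be given by Lemma \ref{compact} for $\alpha_1$ and $\delta$. On $S=B_{1/4}\cap\supp\omega$ we have $M(x,r)>0$ for all $r$. For $x\in S$ and $k\ge4$ we define
\[
a_k(x)=\log_2M(x,2^{-k})+k\alpha_1,\qquad D_k(x)=\min_{1\le j\le n}\big(a_k(x)-a_{k+j}(x)\big)^+ .
\]
Fix $k$, put $r=2^{-k}$, and tile $\R^N$ by cubes $Q$ of diameter $r/4$. If one point $x_Q\in S\cap Q$ is chosen in some of these cubes, the balls $B_{2r}(x_Q)$ lie in $B_{1/2}$ and have bounded overlap.

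\smallskip
\noindent{\bf Assertion 1:} $\omega(\{D_k>0\})\le C\delta\kappa$.

If $D_k(x)>0$, then $M(x,2^{-j}r)\le2^{-j\alpha_1}M(x,r)$ for $1\le j\le n$. In each cube meeting $\{D_k>0\}$, choose a point $x_Q$ of this set at which $m=M(x_Q,r)$ is at least half of the supremum of $M(\cdot,r)$ over $Q\cap\{D_k>0\}$. Apply Lemma \ref{compact} to $z(x_Q+r\,\cdot)/m$, and then Lemma \ref{basic}(iii) at $x_Q$. This yields
\[
\omega(Q\cap\{D_k>0\})\le\delta mr^{N-2}\le C\delta\,\omega(B_{2r}(x_Q)).
\]
Sum over $Q$ and use \eqref{mass}.

\smallskip
\noindent{\bf Assertion 2:} $\omega(\{D_k>T\})\le C2^{-T}\kappa$ for every $T>0$.

By \eqref{mass} we may assume $T\ge j_0$. If $x_Q\in Q$ and $D_k(x_Q)>T$, then $M(x_Q,r/2)\le2^{-T}M(x_Q,r)$. Parts (i) and (iii) of Lemma \ref{basic} give
\[
\omega(Q)\le CM(x_Q,r/2)r^{N-2}\le C2^{-T}\omega(B_{2r}(x_Q)),
\]
and we sum as before.

\smallskip
Integrating the smaller of the two bounds with respect to $T$, we find
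\begin{equation}\label{Dk}
\int_SD_k\,d\omega\le C\delta\ln(e/\delta)\,\kappa .
\end{equation}
Let $x\in S$. From any index $k$ we can pass to an index $k'\in(k,k+n]$ with $a_{k'}\ge a_k-D_k$. Starting from $k=4$, we reach in this way some $L'\in[L,L+n)$ with $a_{L'}\ge a_4-\sum_{k=4}^{L-1}D_k$. Since $M(x,2^{-L})\ge M(x,2^{-L'})$,
\[
\log_2M(x,2^{-L})\ge\log_2M(x,2^{-4})-\sum_{k=4}^{L-1}D_k(x)-(L+n)\alpha_1 .
\]
Put $\xi=(\alpha-\alpha_1)/3$ and take $L>4$ so large that $n\alpha_1\le\xi L$. If $M(x,2^{-L})\le2^{-L\alpha}$, it follows that
\[
M(x,2^{-4})\le2^{-\xi L}\qquad\text{or}\qquad\sum_{k=4}^{L-1}D_k(x)\ge\xi L .
\]
The points of the first kind are covered by at most $C$ balls $\overline B_{1/32}(x)$ centered at such points. Each of these balls has measure at most $C2^{-\xi L}\kappa$, by Lemma \ref{basic}(i) and \eqref{cprop}. By \eqref{Dk}, the points of the second kind have measure at most $C\xi^{-1}\delta\ln(e/\delta)\kappa$. We conclude by choosing first $\delta$ small and then $L$ large.
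\end{proof}

The following contraction estimate is the form in which these results will be used.

\begin{theorem}\label{contr}
Let $\beta>2-b_N$ and $\eps>0$. There exist $\eta\in(0,1/64]$ and $\theta\in(0,1/2]$, depending only on $N,\beta,\eps$, with the following property. If $z$ is subharmonic in $B_1$, harmonic in $B_1\setminus K$, $0\le z\le1$, and $z=0$ q.e. on $K\cap B_1$, then
\begin{equation}\label{contre}
\eta^{\beta\theta-N}\int_{B_{1/8}}M(y,\eta)^{1-\theta}c(y,\eta)\,dy\le\eps\,c(0,1).
\end{equation}
\end{theorem}

\begin{proof}
Fix $\alpha\in(2-b_N,\beta)$. Put $p=2N+6$ and $\kappa=c(0,1)$, and let $\eta=2^{-L}\le1/64$ and $\theta\le1/2$. Set $F=\{x\in B_{1/4}:M(x,\eta)\le\eta^\alpha\}$. Each $y\in B_{1/8}$ falls under one of the following cases.

\smallskip
\noindent{\bf Case 1: $M(y,4\eta)\ge\eta^\alpha$.} By \eqref{cprop} and Lemma \ref{basic}(ii),
\[
M(y,\eta)^{1-\theta}c(y,\eta)\le16\,\eta^{-\alpha\theta}M(y,4\eta)c(y,4\eta)\le C\eta^{-\alpha\theta}\omega(B_{8\eta}(y)).
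\]

\noindent{\bf Case 2: $M(y,4\eta)<\eta^\alpha$ and $M(y,\eta)\ge\eta^p$.} Then $B_{2\eta}(y)\subset F$, and Lemma \ref{basic}(ii) gives
\[
M(y,\eta)^{1-\theta}c(y,\eta)\le C\eta^{-p\theta}\omega(F\cap B_{2\eta}(y)).
\]

\noindent{\bf Case 3: $M(y,\eta)<\eta^p$.} By \eqref{cprop},
\[
M(y,\eta)^{1-\theta}c(y,\eta)\le\eta^{p/2-2}\kappa=\eta^{N+1}\kappa .
\]

By Fubini's theorem and \eqref{mass}, the left-hand side of \eqref{contre} is at most
\[
C\big(\eta^{(\beta-\alpha)\theta}\kappa+\eta^{-p\theta}\omega(F)+\eta\kappa\big).
\]
Take $\theta=q/L$, so that $\eta^\theta=2^{-q}$. Choose $q$ such that $C2^{-q(\beta-\alpha)}\le\eps/3$. By Proposition \ref{distr}, we can then choose $L\ge\max\{2q,6\}$, independently of $z$ and $K$, such that $C2^{pq}\omega(F)\le\eps\kappa/3$ and $C2^{-L}\le\eps/3$.
\end{proof}

\section{Estimates on the capacity}

From now on $K\subset\Omega$ is compact and $g_n=\min\{g,n\}$. We recall some standard facts, for which see \cite{BMP,DPP,Po}. Let $f$ be either $g$ or a continuous nondecreasing function on $\R$ with $f(0)=0$, and consider $u=\G[\mu-f(u)]$ with $\mu\in\Mp$. A solution is nonnegative and satisfies
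\begin{equation}\label{L1}
\int_\Omega f(u)\,dx\le\mu(\Omega).
\end{equation}
It increases with $\mu$ and decreases with $f$, and it exists if $f$ is bounded. Also, if the Green potential of a finite signed measure is bounded, then it belongs to $H^1_0(\Omega)$.

\begin{lemma}\label{capineq}
Let $f=g$ or $f=g_n$. If $u=\G[\mu-f(u)]$ with $\mu\in\Mp$, $0\le u\le1$ and $f(u)\in L^1(\Omega)$, then $\mu(K)\le\Cg(K)$.
\end{lemma}

\begin{proof}
Let $v\in\mathcal A(K)$ and $0<\eps<1$. Put $y_\eps=1-v-(1-\eps)u$ and $\psi=\min\{1,y_\eps^+/\eps\}$. Then $\psi\in H^1_0(\Omega)$ and $\psi=1$ q.e. on $K$. The measure $\mu$ does not charge polar sets, because $u\in H^1_0(\Omega)$. Since $\int\nabla y_\eps\cdot\nabla\psi\,dx\ge0$, formula \eqref{ibp} gives
\[
(1-\eps)\mu(K)\le(\Delta v)^+(\Omega)+\int_{\{y_\eps>0\}}f(u)\,dx .
\]
As $\eps\downarrow0$, the sets $\{y_\eps>0\}$ decrease to a subset of $\{u\le1-v\}$, where $f(u)\le g(1-v)$. The result follows by dominated convergence.
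\end{proof}

Let $R=\varrho(0)\le1$, and define the increasing function $\Lambda:(0,R]\to(0,1]$ by $\Lambda(\varrho(t))=1-t$. Equivalently,
\begin{equation}\label{Lam}
r^2=\int_0^{\Lambda(r)}\frac{ds}{h(s)},\qquad\text{or}\qquad\Lambda(r)=\int_0^r2s\,h(\Lambda(s))\,ds .
\end{equation}
Let $\pi$ be the image of the measure $dg$ under $\varrho$, plus a unit mass at $R$. Then $\pi([r,R])=h(\Lambda(r))$, and therefore
\begin{equation}\label{pi}
\int\min\{s,r\}^2\,d\pi(s)=\Lambda(r),\qquad\int\V_s(K)\,d\pi(s)=I_g(K)+\V_R(K).
\end{equation}
In particular $\int s^2\,d\pi(s)=1$.

\begin{theorem}\label{upper}
If $I_g(K)<\infty$, then $\Cg(K)<\infty$.
\end{theorem}

\begin{proof}
For $0<r\le R$, let $e_r$ minimize $\int(r^2|\nabla\varphi|^2+\varphi^2)\,dx$ among all $\varphi\in H^1_0(\Omega)$ with $\varphi\ge1$ q.e. on $K$. By a cut-off, the minimum is at most $C_K\V_r(K)$, with $C_K$ independent of $r$. We have $0\le e_r\le1$, and $-r^2\Delta e_r+e_r$ is a nonnegative measure on $K$ whose mass equals this minimum. By \eqref{L1},
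\begin{equation}\label{er}
\int_\Omega e_r\,dx\le C_K\V_r(K),\qquad r^2|\Delta e_r|(\Omega)\le2C_K\V_r(K).
\end{equation}
If $s\le r$, then $e_r$ is a supersolution for $-\Delta+s^{-2}$ in $\Omega\setminus K$, so $e_s\le e_r$. If $s\ge r$, then $U_r=r^2(1-e_r)$ satisfies
\[
(-\Delta+s^{-2})U_r\le1=(-\Delta+s^{-2})U_s\quad\text{in }\Omega\setminus K,
\]
with $U_r=U_s=0$ q.e. on $K$ and $U_r\le U_s$ on $\partial\Omega$. Hence $U_r\le U_s$. In both cases
\begin{equation}\label{mono}
s^2(1-e_s)\ge\min\{s,r\}^2(1-e_r).
\end{equation}

Define
\[
v=2-2\int s^2e_s\,d\pi(s).
\]
The map $s\mapsto e_s$ is continuous into $H^1_0(\Omega)$, and $s^2\|\nabla e_s\|_{L^2}\le s(C_K\V_s(K))^{1/2}$. By \eqref{pi} and the Cauchy--Schwarz inequality, the integral converges in $H^1_0(\Omega)$. Since $s^2d\pi(s)$ is a probability measure, $0\le v\le2$, $v=0$ q.e. on $K$, and $v=2$ on $\partial\Omega$. By \eqref{er} and \eqref{pi}, $\Delta v$ is a finite measure. Thus $v\in\mathcal A(K)$.

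From \eqref{mono} and \eqref{pi} we get $v\ge2\Lambda(r)(1-e_r)$. Consequently
\[
|\{v<\Lambda(r)\}|\le|\{e_r>1/2\}|\le2C_K\V_r(K),
\]
and
\[
\int_\Omega g(1-v)\,dx=\int_0^1|\{v<1-t\}|\,dg(t)\le2C_KI_g(K).\qedhere
\]
\end{proof}

For the converse we first replace the competitors in $\mathcal A(K)$ by a function which is almost subharmonic above each level.

\begin{lemma}\label{pot}
If $\Cg(K)<\infty$, there is $v\in H^1(\Omega)$ such that $0\le v\le1$, $v=0$ q.e. on $K$, $h(v)\in L^1(\Omega)$, and
\begin{equation}\label{sub}
\Delta(v-\lambda)^+\ge-h(\lambda)\quad\text{in }\mathcal D'(\Omega),\qquad\forall\,\lambda\in(0,1].
\end{equation}
\end{lemma}

\begin{proof}
Let $u_n$ minimize $\int_\Omega\big(\frac12|\nabla u|^2+\int_0^ug_n\big)dx$ among all $u\in H^1_0(\Omega)$ with $u\ge1$ q.e. on $K$. By truncation, $0\le u_n\le1$. Moreover $\mu_n=-\Delta u_n+g_n(u_n)$ is a nonnegative measure supported in $K$. Lemma \ref{capineq}, together with \eqref{L1} and \eqref{ibp}, gives
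\[
\int_\Omega g_n(u_n)\,dx\le\Cg(K),\qquad\int_\Omega|\nabla u_n|^2dx\le\Cg(K).
\]
A subsequence converges weakly in $H^1_0(\Omega)$ and a.e. to some $u$, with $u=1$ q.e. on $K$. For fixed $k$ we have $\liminf g_n(u_n)\ge g_k(u)$ a.e., so $g(u)\in L^1(\Omega)$ by Fatou's lemma. The function $v_n=1-u_n$ satisfies $\Delta v_n\ge-g_n(1-v_n)$. By Kato's inequality it satisfies \eqref{sub}, and then so does the limit $v=1-u$.
\end{proof}

\begin{theorem}\label{lower}
Assume that $g$ has index $\gamma<\gamma_N$. If $\Cg(K)<\infty$, then $I_g(K)<\infty$.
\end{theorem}

\begin{proof}
Let $v$ be given by Lemma \ref{pot}; note that $v>0$ a.e. Put $\beta=2/(1+\gamma)$, so that $\beta>2-b_N$. In this proof $C$ may depend on $N$, $\gamma$ and $C_0$.

\smallskip
\noindent{\it Step 1: Choice of the scales.} For $0<r\le R$ and $0<\tau\le1$ we have
\begin{gather}
r^2h(\Lambda(r))\le\Lambda(r)\le Cr^2h(\Lambda(r)),\label{La}\\
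\tau^2\Lambda(r)\le\Lambda(\tau r)\le C_1\tau^\beta\Lambda(r),\label{Lb}
\end{gather}
where $C_1=C_0^{1/(1+\gamma)}\ge1$. Indeed, the left-hand inequalities follow from the second formula in \eqref{Lam}, since $h\circ\Lambda$ is nonincreasing. The right-hand one in \eqref{La} follows from \eqref{index} and the first formula in \eqref{Lam}. Finally, if $\Lambda(\tau r)=k\Lambda(r)$, then
\[
\tau^2r^2=k\int_0^{\Lambda(r)}\frac{ds}{h(ks)}\ge C_0^{-1}k^{1+\gamma}r^2 .
\]

Let $\eta,\theta$ be given by Theorem \ref{contr} for $\beta$ and $\eps=|B_{1/8}|/(4C_1)$. Fix $0<r_0<\min\{R,\frac12\dist(K,\partial\Omega)\}$, let $U=\{x:\dist(x,K)\le r_0\}$, and set
\[
A=4\eta^{-2},\qquad r_j=\eta^jr_0,\qquad\Lambda_j=\Lambda(r_j),\qquad h_j=h(\Lambda_j).
\]
By \eqref{La}, $h_{j+1}\le Ch_j$. With $c(x,r)$ as in Section 2, define for $x\in U$
\[
m_j(x)=\esssup_{B_{r_j}(x)}v,\qquad W_j(x)=r_j^{-N}\Lambda_j^\theta\,m_j(x)^{1-\theta}c(x,r_j),
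\]
and put
\[
H_j=\{x\in U:\ m_j(x)\ge A\Lambda_j\},\qquad\Phi_j=\int_{H_j}W_j\,dx<\infty .
\]

\noindent{\it Step 2: We show that, for every $x\in U$,}
\begin{equation}\label{local}
\int_{H_{j+1}\cap B_{r_j/8}(x)}W_{j+1}\,dy\le\tfrac12|B_{r_j/8}|\,W_j(x).
\end{equation}
Write $B=B_{r_j}(x)$. Let $z$ be harmonic in $B\setminus K$ with $z-v\in H^1_0(B\setminus K)$. Then $0\le z\le m_j(x)$ and $z=0$ q.e. on $K\cap B$. The function $z$ is subharmonic in $B$. To see this, test its equation with $\varphi\min\{1,z/\delta\}$, where $0\le\varphi\in C^\infty_c(B)$, and let $\delta\to0$.

By \eqref{sub}, the function
\[
(v-\Lambda_j)^+-z-\frac{h_j}{2N}\big(r_j^2-|\cdot-x|^2\big)
\]
is subharmonic in $B\setminus K$. It is at most $v-z$, so its positive part belongs to $H^1_0(B\setminus K)$ and hence vanishes. In view of \eqref{La}, this gives $v\le z+2\Lambda_j$ a.e. in $B$.

Now let $y\in H_{j+1}\cap B_{r_j/8}(x)$. By \eqref{Lb},
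\begin{equation}\label{high}
m_{j+1}(y)\ge A\Lambda_{j+1}\ge4\Lambda_j .
\end{equation}
Therefore $m_{j+1}(y)\le2\sup_{B_{r_{j+1}}(y)}z$. We apply Theorem \ref{contr} to $z(x+r_j\,\cdot)/m_j(x)$, and use $\Lambda_{j+1}^\theta\le C_1\eta^{\beta\theta}\Lambda_j^\theta$. The left-hand side of \eqref{local} is then at most
\[
2C_1\eps\,\Lambda_j^\theta m_j(x)^{1-\theta}c(x,r_j)=2C_1\eps\,r_j^NW_j(x),
\]
which is \eqref{local}.

\smallskip
\noindent{\it Step 3: We show that $\sum_j\Phi_j<\infty$.} By \eqref{high}, the left-hand side of \eqref{local} vanishes unless $x\in H_j\cup T_j$, where
\[
T_j=\Big\{x\in U\setminus H_j:\ \esssup_{B_{r_j/4}(x)}v\ge4\Lambda_j\Big\}.
\]
If $W_{j+1}(y)>0$, then $\dist(y,K)\le r_{j+1}$ and so $B_{r_j/8}(y)\subset U$. On $T_j$ we have $W_j\le C\Lambda_jr_j^{-2}\le Ch_j$, by \eqref{cprop} and \eqref{La}. Integrating \eqref{local} in $x$, we obtain
\begin{equation}\label{rec}
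\Phi_{j+1}\le\tfrac12\Phi_j+Ch_j|T_j| .
\end{equation}

Let $E_j=\{\Lambda_j<v<A\Lambda_j\}$ and $x\in T_j$. By \eqref{sub} and \eqref{La}, the mean value inequality on $B_{r_j/2}(y)$ gives, for a.e. $y\in B_{r_j/4}(x)$,
\[
v(y)-\Lambda_j\le\Lambda_j+\frac1{|B_{r_j/2}|}\int_{B_{r_j}(x)}(v-\Lambda_j)^+\le\Lambda_j+A\Lambda_j\frac{|E_j\cap B_{r_j}(x)|}{|B_{r_j/2}|}.
\]
Taking the essential supremum in $y$, we get $|E_j\cap B_{r_j}(x)|\ge r_j^N/C$. Fubini's theorem then yields $|T_j|\le C|E_j|$. On $E_j$ we have $h_j\le Ch(v)$ by \eqref{index}, and the sets $E_j$ have bounded overlap by \eqref{Lb}. Summing \eqref{rec}, we conclude that
\[
\sum_j\Phi_j\le2\Phi_0+C\int_\Omega h(v)\,dx<\infty .
\]

\noindent{\it Step 4: End of proof.} Put $p_j(x)=r_j^{2-N}c(x,r_j)$, so that $p_j\le C$ and $p_j=0$ outside $U$. Tile $\R^N$ by closed cubes $Q$ of diameter $r_j$. For $x\in Q$ we have $\V_{r_j}(K\cap Q)\le r_j^2c(x,r_j)$. Averaging over $Q$ and using subadditivity, we get $\V_{r_j}(K)\le C\int_Up_j\,dx$. Hence
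\[
\int_{(0,r_0]}\V_s(K)\,d\pi(s)\le\sum_j(h_{j+1}-h_j)\V_{r_j}(K)\le C\int_U\sum_j(h_{j+1}-h_j)\,p_j(x)\,dx .
\]
We split the last sum according to whether $x\in H_j$ or not. If $x\in H_j$, then by \eqref{La}
\[
(h_{j+1}-h_j)p_j(x)\le C\Lambda_jr_j^{-N}c(x,r_j)\le CW_j(x).
\]
For a.e. $x$, every $j$ with $x\notin H_j$ satisfies $0<v(x)<A\Lambda_j$. If there is such a $j$, let $J$ be the largest one. By telescoping and \eqref{index}, these indices contribute at most
\[
Ch_{J+1}\le Ch_J\le Ch(v(x)/A)\le Ch(v(x)).
\]
Altogether,
\[
\int_{(0,r_0]}\V_s(K)\,d\pi(s)\le C\sum_j\Phi_j+C\int_\Omega h(v)\,dx<\infty .
\]
Since $\pi([r_0,R])<\infty$, it follows from \eqref{pi} that $I_g(K)<\infty$.
\end{proof}

\section{Applications}

\subsection{Measures whose multiples are good}

The approximation used below is the one of \cite{BMP,DPP}.

\begin{proof}[Proof of Theorem \ref{T1}]
Clearly (b) implies (a). If (a) holds, Lemma \ref{capineq} gives $t\mu(K)\le\Cg(K)$ for all $t>0$, whence (c). Condition (c) is inherited by measures which are absolutely continuous with respect to $\mu$. It remains to show that a measure $\mu$ satisfying (c) is good.

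\smallskip
\noindent{\it Step 1: Reduction to continuous potentials.} If $K$ is polar, then $1\in\mathcal A(K)$ and $\Cg(K)=0$. Thus $\mu$ does not charge polar sets, and $\G[\mu]<\infty$ $\mu$-a.e. By Lusin's theorem and the continuity principle, there are compact sets $F_1\subset F_2\subset\cdots\subset\Omega$ such that $\mu(\Omega\setminus F_k)\to0$ and each $\G[\mu|_{F_k}]$ is continuous on $\overline\Omega$ and vanishes on $\partial\Omega$.

Suppose that each $\mu|_{F_k}$ is good. The corresponding solutions increase with $k$. By \eqref{L1} and monotone convergence, their limit solves \eqref{P}. We may therefore assume that $\G[\mu]$ is continuous on $\overline\Omega$ and vanishes on $\partial\Omega$.

\smallskip
\noindent{\it Step 2: Truncated problems.} Let $u_n=\G[\mu-g_n(u_n)]$. These functions are continuous, satisfy $0\le u_n\le\G[\mu]$, and decrease pointwise to an upper semicontinuous function $u$. We have $g_n(u_n)\to g(u)$ pointwise. By \eqref{L1} and Fatou's lemma, $g(u)\in L^1(\Omega)$, and so $u<1$ a.e.

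The function $\G[\mu]-u$ is a bounded increasing limit of superharmonic functions, hence superharmonic. Therefore $u$ is quasicontinuous and is everywhere the limit of its averages over balls. In particular $u\le1$ everywhere, and $Z=\{u=1\}$ is a compact subset of $\Omega$ with $|Z|=0$.

On each compact subset of $\overline\Omega\setminus Z$, Dini's argument shows that $\sup u_n<1$ for large $n$, so $g_n(u_n)$ converges boundedly there. Along a subsequence, $g_n(u_n)\,dx$ thus converges weakly to $g(u)\,dx+\nu$, where $\nu\ge0$ is supported in $Z$. It follows that $u=\G[\mu-g(u)-\nu]$.

\smallskip
\noindent{\it Step 3: End of proof.} The function $v=1-u$ belongs to $\mathcal A(Z)$, and $g(1-v)\in L^1(\Omega)$. Hence $\Cg(Z)<\infty$, and (c) gives $\mu(Z)=0$. For $0<\eps<1$, formula \eqref{ibp} gives
\[
\int_\Omega(1-v/\eps)^+\,d\Delta v=\frac1\eps\int_{\{v<\eps\}}|\nabla v|^2dx\ge0 .
\]
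Letting $\eps\to0$, we obtain $0\le\Delta v(Z)=\mu(Z)-\nu(Z)$. Therefore $\nu=0$ and $u$ solves \eqref{P}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Combine Theorems \ref{upper}, \ref{lower} and \ref{T1}.
\end{proof}

\subsection{Wolff potentials and Hausdorff measures}

We need the following lower bound for the capacitary volume.

\begin{lemma}\label{wolff}
For $\mu\in\Mp$ and $r>0$,
\[
r^2\int_K\frac{d\mu}{\W_r[\mu]}\le C(N)\,\V_r(K).
\]
\end{lemma}

\begin{proof}
Write $W=\W_r[\mu]=k*\mu$, where $k(x)=\big(\int_{|x|}^rs^{1-N}ds\big)^+$. For $\delta>0$, let $\nu$ be the restriction of $W^{-1}\mu$ to $K\cap\{W\ge\delta\}$. By symmetry,
\[
\iint k(x-y)\,d\nu(y)d\nu(x)\le2\int\frac1{W(x)}\int_{\{W(y)\ge W(x)\}}k(x-y)\,d\mu(y)\,d\nu(x)\le2\nu(K).
\]
Let $\{\chi_i\}$ be a smooth partition of unity subordinate to balls $B^i$ of radius $r/2$ with bounded overlap, such that $|\nabla\chi_i|\le C/r$. The Green function of $B^i$ is at most $Ck(x-y)$. Hence, if $\varphi\in C_c^\infty(\R^N)$ and $\varphi\ge1$ on $K$,
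\begin{align*}
\nu(K)\le\sum_i\int\chi_i\varphi\,d\nu&\le C\sum_i\|\nabla(\chi_i\varphi)\|_{L^2}\Big(\iint_{B^i\times B^i}k(x-y)\,d\nu\,d\nu\Big)^{1/2}\\
&\le C\Big(\int(|\nabla\varphi|^2+r^{-2}\varphi^2)\,dx\Big)^{1/2}\nu(K)^{1/2}.
\end{align*}
Since $K$ is compact, smooth functions suffice to compute $\V_r(K)$. Take the infimum over $\varphi$ and let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
(i) By Lemma \ref{wolff} and Fubini's theorem, the integral in (i) is finite $\mu$-a.e. on every $K$ with $I_g(K)<\infty$. Hence $\mu(K)=0$ for such sets, and Theorem \ref{T2} applies.

(ii) Suppose that the integral diverges and that $\mu\ll\mathcal H^\Psi$. By the Vitali covering lemma, the set where $\limsup_{r\to0}\mu(B_r(x))/\Psi(r)=\infty$ is $\mathcal H^\Psi$-null. Thus, for $\mu$-a.e. $x$, we have $\W_r[\mu](x)\le C(x)r^{2-N}\Psi(r)$ for all $r\le1$, and (i) applies.

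Suppose now that the integral converges. The integers $n_k=\lfloor\log_2(\Psi(1)/\Psi(2^{-k}))\rfloor$ satisfy $0\le n_{k+1}-n_k\le N$. Start from a closed cube in $\Omega$, and at step $k$ keep $2^{n_{k+1}-n_k}$ dyadic children of each remaining cube. This defines a compact set $K$ with a natural probability measure $\mu$. For $r\le1$ we have $\mu(B_r(x))\le C\Psi(r)$, and the $r$-neighborhood of $K$ has volume at most $Cr^N/\Psi(r)$. Therefore $\mu\ll\mathcal H^\Psi$ and $I_g(K)<\infty$. By Theorem \ref{T2}, some multiple of $\mu$ is not good.
\end{proof}

\subsection{Larger exponents}

For arbitrary powers we have the following two-sided result.

\begin{proposition}\label{allgamma}
Let $g(t)=(1-t)^{-\gamma}-1$ with any $\gamma>0$, and put $a(r)=r^{s_\gamma-N}\V_r(K)$. Then
\[
\int_0^1a(r)\frac{dr}r<\infty\ \Longrightarrow\ \Cg(K)<\infty\ \Longrightarrow\ \int_0^1a(r)^{1+\gamma}\frac{dr}r<\infty .
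\]
\end{proposition}

\begin{proof}
The first implication is Theorem \ref{upper}. For the second, take $v\in\mathcal A(K)$ with $g(1-v)\in L^1(\Omega)$, and fix $m>(\Delta v)^+(\Omega)$. For $0<\lambda\le1$, the function $\psi=(1-v/\lambda)^+$ satisfies $\int|\nabla\psi|^2dx\le m/\lambda$ by \eqref{ibp}. Hence
\[
\V_r(K)\le r^2m/\lambda+|\{v<\lambda\}| .
\]
Put $b(r)=\V_r(K)/(2mr^2)$. Whenever $\lambda b(r)\ge1$, we get $|\{v<\lambda\}|\ge r^2m/\lambda$. Consequently
\begin{align*}
\int_\Omega g(1-v)\,dx&=\gamma\int_0^1|\{v<\lambda\}|\,\lambda^{-\gamma-1}d\lambda\ \ge\ \gamma m\int_0^1\lambda^{-\gamma-2}\int_{\{0<r<1:\ \lambda b(r)\ge1\}}2r\,dr\,d\lambda\\
&=\frac{2\gamma m}{1+\gamma}\int_0^1\big(b(r)^{1+\gamma}-1\big)^+r\,dr .
\end{align*}
It remains to note that $r^2b(r)^{1+\gamma}=(a(r)/2m)^{1+\gamma}$.
\end{proof}

Finally, the explicit criterion breaks down at index $1$, which corresponds to the dimension $s_\gamma=N-1$.

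\begin{proposition}\label{fail}
For every $N\ge2$ there are a nonlinearity $g$ of index $1$ and a measure $\mu\in\Mp$ which vanishes on all compact sets $F$ with $I_g(F)<\infty$, but whose large multiples are not good.
\end{proposition}

\begin{proof}
Define $g$ by $h(s)=4/(s\ln^2(e^2/s))$ for $0<s\le1$. This function is nonincreasing and integrable, $h(1)=1$, and \eqref{index} holds with $\gamma=1$. Let $K\subset\Omega$ be a closed $(N-1)$-dimensional ball contained in a hyperplane, and let $\mu=\mathcal H^{N-1}|_K$.

The function $v=\dist(\cdot,K)/\dist(K,\partial\Omega)$ is convex and Lipschitz, so it belongs to $\mathcal A(K)$. Since $|\{v<s\}|\le Cs$ for $s\le1$, we have $g(1-v)\in L^1(\Omega)$. Thus $\Cg(K)<\infty$, and by Lemma \ref{capineq} large multiples of $\mu$ are not good.

On the other hand, integrating along the lines orthogonal to the hyperplane gives $\V_r(F)\ge2r\mu(F)$ for every compact set $F$. As $s\to0$, $\varrho(1-s)$ is comparable to $s|\ln s|$ and $-h'(s)$ is comparable to $(s\ln s)^{-2}$. Hence $\int_0^1\varrho\,dg=\infty$, and $I_g(F)=\infty$ whenever $\mu(F)>0$.
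\end{proof}

\end{document}
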